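\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\owe}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Auteq}{\operatorname{Auteq}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\rk}{\operatorname{rank}}
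\newcommand{\Span}[1]{\left<#1\right>}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of Uehara's theorem on\\ autoequivalences of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uehara determined the autoequivalence group of the derived category of an elliptic surface of non-zero Kodaira dimension whose reducible fibers are non-multiple cycles of $(-2)$-curves. We prove his theorem by a single induction, in which twist functors shorten the images of points. No classification of spherical objects is needed, and the fibers may be multiple.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Motivations and results}

Let $\pi\colon S\to C$ be a projective elliptic surface with $\kappa(S)\ne 0$, and let $F$ be a smooth fiber. Shifts, automorphisms and line bundles give the standard autoequivalences of the derived category $D(S)$. There are two further sources of autoequivalences. One is the twist functors of Seidel and Thomas \cite{ST01}, which give the group
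$$
B:=\Span{T_{\owe_G(a)}\mid G\subset S \text{ a $(-2)$-curve},\ a\in\Z}.
$$
The other is Bridgeland's equivalences between $D(S)$ and the derived categories of the relative Jacobians $J_S(b)$ \cite{Br98}, whenever $J_S(b)$ is isomorphic to $S$. Uehara conjectured that nothing more is needed, in the following precise form.

For $\alpha\in D(S)$, write $r(\alpha)$ for the rank and put $d(\alpha):=c_1(\alpha)\cdot F$. The values of $d$ form a group $\lambda_S\Z$ with $\lambda_S>0$. Let $\Gamma_0(\lambda_S)\subset\SL(2,\Z)$ consist of the matrices whose lower left entry is divisible by $\lambda_S$. The pair $(r(\alpha),d(\alpha))$ is the Chern character of $\alpha|_F$, and an autoequivalence $\Phi$ acts on $H^0(F,\Z)\oplus H^2(F,\Z)$ by the unique matrix $\Theta(\Phi)$ such that
\begin{equation}\label{eqn:Theta}
\begin{pmatrix} r(\Phi(\alpha))\\ d(\Phi(\alpha))\end{pmatrix}
=\Theta(\Phi)\begin{pmatrix} r(\alpha)\\ d(\alpha)\end{pmatrix}
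\qquad\text{for all }\alpha\in D(S).
\end{equation}
We show that this matrix exists in Lemma \ref{lem:Theta}.

\begin{conj}[Conjecture 1.1 in \cite{Ue16}]\label{conj}
The following sequence is exact:
\begin{align*}
1\to \Span{B,\otimes\owe_S(D)\mid D\cdot F=0}&\rtimes\Aut S\times\Z[2]\to\Auteq D(S)\\
&\stackrel{\Theta}\to
\Bigl\{\begin{pmatrix}c&a\\ d&b\end{pmatrix}\in\Gamma_0(\lambda_S)\Bigm| J_S(b)\cong S\Bigr\}\to 1.
\end{align*}
\end{conj}

Our purpose is to give a short proof of the next statement.

\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds if every reducible fiber of $\pi$ is of type ${}_m\mathrm{I}_n$ for some $m\ge 1$ and $n>1$.
\end{thm}

When $m=1$ for all reducible fibers, this is the main theorem of \cite{Ue16}. Multiple fibers cost nothing extra in our argument. One more local computation, given in \S\ref{sec:III}, admits fibers of types $\mathrm{III}$ and $\mathrm{IV}$ as well. We do not treat the types $\mathrm{I}_n^*$, $\mathrm{II}^*$, $\mathrm{III}^*$ and $\mathrm{IV}^*$.

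Uehara's proof first restricts Fourier--Mukai kernels to the complement of the reducible fibers. It then classifies the spherical objects on a cycle, starting from the list of indecomposable torsion free sheaves on it. A second induction normalizes the images of a pair $\owe_G,\owe_G(-1)$, and the theorem of Ishii and Uehara on chains of $(-2)$-curves \cite{IU05} finishes the argument. Both inductions rest on the case analysis of \cite{IU05}. We use none of these steps, and we quote no result from \cite{IU05} or \cite{Ue16}.

Short classifications of spherical objects have since been found for the null categories of ADE configurations, by Bapat, Deopurkar and Licata \cite{BDL} and by Hara and Wemyss \cite{HW}. Their inductions terminate because the root system is finite, which it is not for a whole fiber.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Both the kernel and the image of $\Theta$ are read off from one statement.

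\begin{prop}\label{prop:key}
Let $S$ be as in Theorem \ref{thm:main}, and let $S'$ be any elliptic surface with $\kappa(S')\ne 0$. Let $\Phi\colon D(S')\to D(S)$ be an equivalence such that $c_1(\Phi(\owe_x))\equiv 0$ for all $x\in S'$. Then
$$
\Psi\circ\Phi\cong(\varphi_*(-)\otimes\mc L)[i]
$$
for some $\Psi\in B$, an isomorphism $\varphi\colon S'\to S$, a line bundle $\mc L$ on $S$ and $i\in\Z$.
\end{prop}

To prove it, we pick a point $x$ on every $(-2)$-curve of $S'$ and consider the sum $\alpha$ of the objects $\Phi(\owe_x)$. We measure $\alpha$ by the total length $l(\alpha)$ of its cohomology sheaves along the $(-2)$-curves of $S$, and we lower $l(\alpha)$ to zero one twist at a time. Two properties of $\alpha$ keep the induction short.
\begin{enumerate}
\item Moving the points gives uncountably many mutually orthogonal objects. Each degeneracy that would obstruct the induction can occur for at most one of them, so it can be avoided (Lemma \ref{lem:general}).
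\item No sheaf $\owe_G(a)$ is orthogonal to $\alpha$. This excludes the case in which the best twist along $G$ leaves the length unchanged. Finding a twist that lowers it becomes a computation with two vector bundles on $\PP^1$ (Lemma \ref{lem:descent}).
\end{enumerate}
A single spherical object, on which the inductions of \cite{IU05,Ue16} are run, does not move and need not satisfy (ii).

Several ideas are borrowed. The invariant $l$, the choice of a curve along which the length is largest, and the use of $\Ext^1$-vanishing for cohomology sheaves come from \cite{IU05,Ue16}. Case (ii) of Lemma \ref{lem:descent} is a form of the count in \cite[Lemma 6.3]{IU05}. The choice of $\alpha$ imitates the relaxation algorithms for braids, which simplify the image of a whole system of curves at once (see \cite{DW07}). The analogy comes from mirror symmetry, under which twists along the components of a cycle become half twists on a punctured torus \cite{Ar23}. It plays no role in the proofs.

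In \S\ref{sec:prelim} we state the results that we quote and prove a dimension formula. In \S\ref{sec:nonzero} we study supports and construct $\Theta$. In \S\ref{sec:I_n} we deduce Theorem \ref{thm:main} from Proposition \ref{prop:key} and examine orthogonal families. Proposition \ref{prop:key} is proved in \S\ref{sec:proof}. The last section is not needed for Theorem \ref{thm:main}.

\subsection{Notation and conventions}

We work over $\C$. Surfaces are smooth and projective, elliptic fibrations are relatively minimal, and points are closed. We write $D(S)$ for the bounded derived category of coherent sheaves, and $D_Z(S)$ for the subcategory of objects supported on $Z$. Equivalences are $\C$-linear and exact. The symbol $\equiv$ stands for numerical equivalence. We put
$$
H(\alpha):=\bigoplus_p H^p(\alpha),\qquad \Hom^*(\alpha,\beta):=\bigoplus_p\Hom_{D(S)}(\alpha,\beta[p]),
$$
and regard $H(\alpha)$ as a single sheaf. An object $\alpha$ is \emph{simple} if $\Hom(\alpha,\alpha)=\C$, and \emph{special} if $\alpha\otimes\omega_S\cong\alpha$.

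The \emph{degrees} of a vector bundle on $\PP^1$ are the degrees of its line bundle summands. The bundle is \emph{balanced} if any two of them differ by at most one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{General results on equivalences}

A point $x$ lies in $\Supp\alpha$ if and only if $\Hom^*(\alpha,\owe_x)\ne 0$ \cite[\S 2.7]{BM01}, and a simple object has connected support \cite[Lemma 3.9]{Hu06}. If $\alpha$ is a special object on a surface, then $H(\alpha)$ is special, and Serre duality reads
$$
\Hom(\alpha,\beta[p])\cong\Hom(\beta,\alpha[2-p])^\vee .
$$
An equivalence $\Phi\colon D(S')\to D(S)$ between surfaces commutes with tensoring by the canonical bundles \cite[Lemma 1.30]{Hu06}. Hence $\Phi(\owe_x)$ is simple and special, and $\Hom^*(\Phi(\owe_x),\Phi(\owe_x))$ has dimension $4$.

\begin{fact}[Corollaries 5.23 and 6.14 in \cite{Hu06}]\label{fact:points}
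If every $\Phi(\owe_x)$ is a shift of the structure sheaf of a point, then $\Phi\cong(\varphi_*(-)\otimes\mc L)[i]$ for an isomorphism $\varphi\colon S'\to S$, a line bundle $\mc L$ and an integer $i$.
\end{fact}

\subsection{Morphisms and cohomology sheaves}

For objects of rank zero on a surface $S$, the Riemann--Roch formula for the Euler form is
\begin{equation}\label{eqn:RR}
\chi(\alpha,\beta)=-c_1(\alpha)\cdot c_1(\beta).
\end{equation}
For arbitrary $\alpha,\beta\in D(S)$, let us count the morphisms that can be seen on cohomology sheaves:
$$
u(\alpha,\beta):=\dim\Image\bigl(\Hom^*(\alpha,\beta)\to\Hom_S(H(\alpha),H(\beta))\bigr).
$$

\begin{lem}\label{lem:count}
Let $\alpha$ be special, and put $e^p:=\dim\Ext^p_S(H(\alpha),H(\beta))$. Then
$$
\dim\Hom^*(\alpha,\beta)=u(\alpha,\beta)+e^1+u(\beta,\alpha),\qquad u(\alpha,\beta)-u(\beta,\alpha)=e^0-e^2 .
$$
\end{lem}

\begin{proof}
As in \cite[Lemma 2.9]{BM01}, we use the standard spectral sequence
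\begin{equation}\label{eqn:ss}
E_2^{p,q}=\bigoplus_i\Ext^p_S(H^i(\alpha),H^{i+q}(\beta))\Longrightarrow\Hom(\alpha,\beta[p+q]).
\end{equation}
It lives in the columns $p=0,1,2$, so its only differentials are $d_2\colon E_2^{0,q}\to E_2^{2,q-1}$. Their kernels consist of the maps induced by morphisms from $\alpha$ to shifts of $\beta$. Their ranks therefore add up to $e^0-u(\alpha,\beta)$, and
$$
\dim\Hom^*(\alpha,\beta)=2u(\alpha,\beta)+e^1+e^2-e^0 .
$$
Exchanging $\alpha$ and $\beta$ and using Serre duality, we see that the same number equals $2u(\beta,\alpha)+e^1+e^0-e^2$. Add and subtract the two expressions.
\end{proof}

\subsection{Twist functors}

Let $G\subset S$ be a $(-2)$-curve. The sheaf $\owe_G(a)$ is simple and special. By \cite{ST01}, it defines an autoequivalence $T_{\owe_G(a)}$ of $D(S)$ with exact triangles
\begin{equation}\label{eqn:twist}
\mathbb R\!\Hom(\owe_G(a),\alpha)\otimes_\C\owe_G(a)\to\alpha\to T_{\owe_G(a)}(\alpha),
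\end{equation}
where the first map is the evaluation. In particular, $T_{\owe_G(a)}$ does not change $\alpha$ outside $G$. By \eqref{eqn:RR}, it does not change the Chern character of $\alpha$ if $r(\alpha)=0$ and $c_1(\alpha)\equiv 0$.

\subsection{Fourier--Mukai transforms on elliptic surfaces}

Let $\pi\colon S\to C$ be an elliptic surface, and let $a>0$ and $b$ be integers with $\gcd(a\lambda_S,b)=1$. Following Bridgeland, we denote by $J_S(a,b)$ the component of the moduli space of stable sheaves on $S$ that contains the stable bundles of rank $a$ and degree $b$ on smooth fibers. We put $J_S(b):=J_S(1,b)$.

\begin{fact}[Theorem 5.3 in \cite{Br98}; Lemmas 4.2, 4.3 and Remark 4.5 in \cite{BM01}]\label{fact:J}
The space $J_S(a,b)$ is an elliptic surface of the same Kodaira dimension as $S$. There is an equivalence $\Phi_{a,b}\colon D(J_S(a,b))\to D(S)$ sending $\owe_x$ to the sheaf represented by $x$. Moreover, $J_S(a,b)\cong J_S(b)\cong J_S(-b)$ and $J_S(1)\cong S$.
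\end{fact}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elliptic surfaces with non-zero Kodaira dimension}\label{sec:nonzero}

In this section, $\pi\colon S\to C$ is any elliptic surface with $\kappa(S)\ne0$. The canonical bundle formula \cite[V.12]{BHPV} says that $\omega_S$ differs from $\owe_S(\sum(m_j-1)F_j)$ by a pull back from $C$, where the $m_jF_j$ are the multiple fibers. Thus $K_S\equiv\mu F$ with $\mu\in\Q$, and $\mu\ne0$ because $\kappa(S)\neq 0$. It follows that the $(-2)$-curves of $S$ are exactly the components of the reducible fibers.

\subsection{Simple special objects}

\begin{lem}[cf.~\cite{BM01} and Lemma 4.8 in \cite{IU05}]\label{lem:simple}
Let $\alpha\in D(S)$ be simple and special.
\begin{enumerate}
\item The support of $\alpha$ lies in one fiber. If $\chi(\alpha,\alpha)\ne 0$, it contains a $(-2)$-curve.
\item If this fiber is $mZ_0$ with $Z_0$ reduced and $m\ge1$, then $H(\alpha)$ is an $\owe_{Z_0}$-module.
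\item If $\dim\Hom^*(\alpha,\alpha)=4$, $c_1(\alpha)\equiv0$ and $c_1(H(\alpha))^2=0$, then $\alpha\cong\owe_y[i]$ for some $y\in S$ and $i\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Gamma\subset\Supp\alpha$ be an irreducible curve. Pull back $H(\alpha)\otimes\omega_S\cong H(\alpha)$ to the normalization of $\Gamma$ and compare degrees. We get $K_S\cdot\Gamma=0$, so $\Gamma$ lies in a fiber. Since $\Supp\alpha$ is connected, it lies in one fiber. If it contains no $(-2)$-curve, then it is a point or an irreducible fiber, and $\chi(\alpha,\alpha)=0$ by \eqref{eqn:RR}.

(ii) By the canonical bundle formula, $\omega_S\cong\owe_S(-Z_0)$ on a neighborhood of $Z_0$. Hence $\alpha(-Z_0)\cong\alpha$. As $\alpha$ is simple, the natural map $\alpha(-Z_0)\to\alpha$ is zero or invertible. By Nakayama's lemma it is not surjective on cohomology, so it is zero.

(iii) Apply Lemma \ref{lem:count} with $\beta=\alpha$. The identity shows that $u(\alpha,\alpha)\ge1$, so $e^1\le2$. By Serre duality and \eqref{eqn:RR}, we have $2e^0-e^1=0$. Thus $e^0=1$, and $\alpha$ is a shift of a simple sheaf $\mc M$. Since $c_1(\mc M)\equiv0$, the support of $\mc M$ is a point $y$. A composite $\mc M\twoheadrightarrow\owe_y\hookrightarrow\mc M$ must be invertible, so $\mc M\cong\owe_y$.
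\end{proof}

\subsection{The homomorphism $\Theta$}

An equivalence preserves the Euler form, so it acts on numerical Grothendieck groups. We identify that of $S$, tensored with $\Q$, with $\Q\oplus\NS(S)_\Q\oplus\Q$ by the Chern character. Put $\mathbf f:=[\owe_F]=(0,F,0)$ and $\mathbf p:=[\owe_x]=(0,0,1)$.

\begin{lem}\label{lem:Theta}
There is a unique homomorphism $\Theta\colon\Auteq D(S)\to\Gamma_0(\lambda_S)$ satisfying \eqref{eqn:Theta}. If the second column of $\Theta(\Phi)$ has entries $a,b$, then $\Phi(\mathbf p)=a\mathbf f+b\mathbf p$.
\end{lem}

\begin{proof}
For every $\alpha\in D(S)$ we have
$$
[\alpha\otimes\omega_S]-[\alpha]=\mu\bigl(r(\alpha)\mathbf f+d(\alpha)\mathbf p\bigr).
$$
These classes span the plane $\Q\mathbf f\oplus\Q\mathbf p$, and $\Phi$ commutes with $\otimes\,\omega_S$. Hence $\Phi$ preserves the plane, and its matrix
$\Theta(\Phi)=\bigl(\begin{smallmatrix}c&a\\ d&b\end{smallmatrix}\bigr)\in\GL(2,\Q)$
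in the basis $\mathbf f,\mathbf p$ is the unique solution of \eqref{eqn:Theta}. The determinant is $1$, because the Riemann--Roch theorem gives
$$
\chi(\alpha,\beta)-\chi(\beta,\alpha)=\mu\bigl(d(\alpha)r(\beta)-r(\alpha)d(\beta)\bigr).
$$
Taking $\alpha=\owe_S$ in \eqref{eqn:Theta}, we find $c\in\Z$ and $d\in\lambda_S\Z$. Finally, take $y\in F$ and $x\in\Supp\Phi^{-1}(\owe_y)$. Then $y\in\Supp\Phi(\owe_x)$, so $\Phi(\owe_x)$ is supported on $F$ by Lemma \ref{lem:simple} (i). Its class is $a\mathbf f+b\mathbf p$, whence $a,b\in\Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singular fibers of type ${}_m\mathrm{I}_n$}\label{sec:I_n}

In \S\ref{sec:I_n} and \S\ref{sec:proof}, the surface $S$ is as in Theorem \ref{thm:main}. Let $Z$ be the union of its $(-2)$-curves, with the reduced structure. It is a nodal curve.

\subsection{Reduction of Theorem \ref{thm:main} to Proposition \ref{prop:key}}

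Assume Proposition \ref{prop:key}. By \eqref{eqn:Theta}, the homomorphism $\Theta$ is trivial on $B$. It is trivial on $\Aut S$ too, because automorphisms preserve $K_S\equiv\mu F$. Furthermore,
\begin{equation}\label{eqn:standard}
\Theta\bigl((-\otimes\mc L)[i]\bigr)=(-1)^i\begin{pmatrix}1&0\\ d(\mc L)&1\end{pmatrix}.
\end{equation}

\paragraph{The kernel.}
Put $N:=\Span{B,\otimes\owe_S(D)\mid D\cdot F=0}$. If $\Phi\in\Ker\Theta$, then $\Phi(\mathbf p)=\mathbf p$, so Proposition \ref{prop:key} applies. In its conclusion, $i$ is even and $d(\mc L)=0$ by \eqref{eqn:standard}. Hence $\Ker\Theta$ is generated by $N$, $\Aut S$ and $[2]$.

Conjugation by an automorphism permutes the generators of $N$, and $[2]$ is central. Elements of $N$ fix $\owe_x$ for all $x\notin Z$, so $\varphi_*[2j]\in N$ only if $\varphi=\mathrm{id}$ and $j=0$. Therefore $\Ker\Theta=N\rtimes\Aut S\times\Z[2]$.

\paragraph{The image.}
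Let $A=\bigl(\begin{smallmatrix}c&a\\ d&b\end{smallmatrix}\bigr)\in\Gamma_0(\lambda_S)$, so that $\gcd(a\lambda_S,b)=1$. We must show that $A\in\Image\Theta$ if and only if $J_S(b)\cong S$. If $a=0$, then $b=\pm1$, and both conditions hold by \eqref{eqn:standard} and Fact \ref{fact:J}. Neither condition changes when $A$ is replaced by $-A$, so we may assume $a>0$.

Suppose that $A=\Theta(\Phi)$. Then $\Phi^{-1}\circ\Phi_{a,b}\colon D(J_S(a,b))\to D(S)$ sends the class of a point to $\mathbf p$. Proposition \ref{prop:key} gives $S\cong J_S(a,b)\cong J_S(b)$.

Conversely, an isomorphism $S\cong J_S(b)\cong J_S(a,b)$ turns $\Phi_{a,b}$ into an autoequivalence $\Phi$ with $\Phi(\mathbf p)=a\mathbf f+b\mathbf p$. Then $\Theta(\Phi)^{-1}A\in\Gamma_0(\lambda_S)$ fixes the second basis vector, so it has the form \eqref{eqn:standard}. Hence $A\in\Image\Theta$. \qed

\subsection{The cohomology sheaves of an orthogonal family}

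For $\alpha\in D_Z(S)$ and a $(-2)$-curve $G$, let $l_G(\alpha)$ be the length of $H(\alpha)$ at the generic point of $G$. Thus $c_1(H(\alpha))=\sum_G l_G(\alpha)G$. As in \cite{IU05}, we set
$$
l(\alpha):=\sum_G l_G(\alpha).
$$
Suppose that $\mc M:=H(\alpha)$ is an $\owe_Z$-module, and consider the sheaves
$$
\mc K:=\sHom_S(\owe_G,\mc M),\qquad\mc Q:=\mc M\otimes\owe_G
$$
on $G\cong\PP^1$, where neither functor is derived. The natural maps $\mc K\hookrightarrow\mc M\twoheadrightarrow\mc Q$ are isomorphisms at the generic point of $G$, so $\mc K$ and $\mc Q$ have rank $l_G(\alpha)$. We call such an $\alpha$ \emph{good along $G$} if the following hold.
\begin{itemize}
\item[(G1)] $\mc K$ and $\mc Q$ are locally free on $G$.
\item[(G2)] $\mc K$ and $\mc Q$ are balanced.
\item[(G3)] For each $a\in\Z$, one of $u(\owe_G(a),\alpha)$ and $u(\alpha,\owe_G(a))$ is zero.
\end{itemize}

\begin{lem}\label{lem:general}
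Let $\{\alpha_t\}$ be an uncountable family of special objects of $D_Z(S)$ such that each $H(\alpha_t)$ is an $\owe_Z$-module and
$$
\Hom^*(\alpha_t,\alpha_{t'})=0\qquad\text{for } t\ne t'.
$$
Assume that, for every $(-2)$-curve $G'$, the number $l_{G'}:=l_{G'}(\alpha_t)$ is independent of $t$. If $l_G=\max_{G'}l_{G'}>0$, then $\alpha_t$ is good along $G$ for all but countably many $t$.
\end{lem}

\begin{proof}
For distinct indices $t,t'$, write $\mc M,\mc K,\mc Q$ and $\mc M',\mc K',\mc Q'$ for the sheaves attached to $\alpha_t$ and $\alpha_{t'}$. Lemma \ref{lem:count} gives
\begin{equation}\label{eqn:ext1}
\Ext^1_S(\mc M,\mc M')=0 .
\end{equation}
So the subspace $\Ext^1_Z(\mc M,\mc M')$ is zero as well. Since $Z$ is a reduced curve, $\sExt^1_Z(\mc M,\mc M')$ has finite support, and the local-to-global sequence yields
\begin{equation}\label{eqn:local}
H^1(\sHom(\mc M,\mc M'))=0,\qquad\sExt^1_Z(\mc M,\mc M')=0 .
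\end{equation}
We go through countably many ways in which $\alpha_t$ could fail to be good. Each occurs for at most one index, which we then discard.

\smallskip
(G1) Let $y\in G$. If $Z$ is smooth at $y$, then $\owe_{Z,y}$ is a discrete valuation ring and $\mc M'_y\ne0$. So $\mc M_y$ is free by \eqref{eqn:local}.

Now let $y$ be a node, where $G$ meets $G'$. Let $\mc T\subset\mc M$ and $\mc T'\subset\mc M'$ be the largest subsheaves supported at $y$. We argue as in Mukai's lemma (see \cite[Lemma 2.2]{KO95}). The spaces $\Hom(\mc T,\mc M'/\mc T')$ and $\Ext_S^2(\mc M/\mc T,\mc T')\cong\Hom(\mc T',\mc M/\mc T)^\vee$ vanish, so we have
$$
\Ext^1_S(\mc M,\mc T')\twoheadrightarrow\Ext^1_S(\mc T,\mc T')\hookrightarrow\Ext^1_S(\mc T,\mc M').
$$
The composite factors through \eqref{eqn:ext1}, so $\Ext^1_S(\mc T,\mc T')=0$. As $\chi(\mc T,\mc T')=0$, we get $\Hom(\mc T,\mc T')=0$, and so $\mc T$ or $\mc T'$ is zero. After discarding one index, all our sheaves are torsion free at $y$.

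Write $R=\C[[z_1,z_2]]/(z_1z_2)$ for the completion of $\owe_{Z,y}$, with $G$ given by $z_1=0$. By the description of torsion free modules over a node \cite[Part 8]{Se82}, the completion of $\mc M_y$ has the form
$$
R^{\oplus i}\oplus(R/z_1)^{\oplus j}\oplus(R/z_2)^{\oplus k},\qquad j-k=l_G-l_{G'}\ge0 .
$$
If $k>0$, both $R/z_1$ and $R/z_2$ occur. The extension $0\to R/z_2\to R\to R/z_1\to0$ does not split, so by \eqref{eqn:local} this happens for at most one index. If $k=0$, then $\mc K$ and $\mc Q$ are free at $y$.

\smallskip
(G2) The natural map $\sHom(\mc M,\mc M')\to\sHom(\mc K,\mc K')$ has a cokernel of finite length. On a curve such a map is surjective on $H^1$, so $H^1(\sHom(\mc K,\mc K'))=0$ by \eqref{eqn:local}. This means that no degree of $\mc K$ exceeds a degree of $\mc K'$ by more than one. If $\mc K'$ is not balanced, its largest degree is therefore greater than that of $\mc K$. By symmetry, $\mc K$ and $\mc K'$ cannot both be unbalanced. The same argument applies to $\mc Q$ and $\mc Q'$.

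\smallskip
(G3) Suppose that the condition fails for $t$ and $t'$ with the same $a$. Then there are non-zero maps $\mc M'\to\owe_G(a)$ and $\owe_G(a)\to\mc M$ induced by elements of $\Hom^*(\alpha_{t'},\owe_G(a))$ and $\Hom^*(\owe_G(a),\alpha_t)$. The second map is injective by (G1), so the composite is non-zero. This contradicts $\Hom^*(\alpha_{t'},\alpha_t)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Proposition \ref{prop:key}}\label{sec:proof}

\subsection{Lowering the length}

\begin{lem}\label{lem:descent}
Let $\alpha\in D_Z(S)$ be good along $G$. Assume that $c_1(H(\alpha))\cdot G<0$, and that $\Hom^*(\owe_G(a),\alpha)\ne0$ for all $a\in\Z$. Then $l(T_{\owe_G(a)}(\alpha))<l(\alpha)$ for some $a$.
\end{lem}

\begin{proof}
Keep the notation $\mc M,\mc K,\mc Q$. The rank $\rho:=l_G(\alpha)$ is positive, since $c_1(\mc M)\cdot G<0$. Put
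$$
u_a:=u(\owe_G(a),\alpha),\quad u'_a:=u(\alpha,\owe_G(a)),\quad e^p_a:=\dim\Ext^p_S(\owe_G(a),\mc M).
$$
The resolution $\owe_S(-G)\to\owe_S$ of $\owe_G$ shows that $\sExt^p_S(\owe_G(a),\mc M)$ is $\mc K(-a)$ for $p=0$, is $\mc Q(-a-2)$ for $p=1$, and vanishes otherwise. Hence
\begin{equation}\label{eqn:e}
\begin{gathered}
e^0_a=h^0(\mc K(-a)),\qquad e^2_a=h^1(\mc Q(-a-2)),\\
e^1_a=h^1(\mc K(-a))+h^0(\mc Q(-a-2)).
\end{gathered}
\end{equation}

On cohomology sheaves, the first map of \eqref{eqn:twist} is the evaluation
$$
\Hom^*(\owe_G(a),\alpha)\otimes\owe_G(a)\to\mc K\subset\mc M .
$$
Let $r_a$ be the rank of its image. The long exact sequence of \eqref{eqn:twist} and Lemma \ref{lem:count} give
\begin{equation}\label{eqn:Delta}
\begin{aligned}
\Delta_a:=l(T_{\owe_G(a)}(\alpha))-l(\alpha)&=\dim\Hom^*(\owe_G(a),\alpha)-2r_a\\
&=u_a+e^1_a+u'_a-2r_a .
\end{aligned}
\end{equation}
By (G2), we can write $\mc K\cong\owe_G(b)^{\oplus k}\oplus\owe_G(b-1)^{\oplus(\rho-k)}$ with $k>0$. The evaluation $\Hom(\owe_G(b),\mc K)\otimes\owe_G(b)\to\mc K$ is injective, so $r_b=u_b$. Since $u_b-u_b'=e_b^0-e_b^2$, we obtain
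\begin{equation}\label{eqn:Delta_b}
\Delta_b=e^1_b+e^2_b-e^0_b .
\end{equation}
Let $c$ be the smallest degree of $\mc Q$. As $\mc K\to\mc Q$ is generically an isomorphism, we have $c\ge b-1$. This leaves three cases.

\medskip\noindent
\emph{Case (i): $c>b$.} Here $e^2_b=0$, so
$$
\Delta_b=-\chi(\owe_G(b),\mc M)=G\cdot c_1(\mc M)<0 .
$$

\medskip\noindent
\emph{Case (ii): $c=b$.} Write $\mc Q\cong\owe_G(b)^{\oplus q}\oplus\owe_G(b+1)^{\oplus(\rho-q)}$. By \eqref{eqn:e},
$$
(e^0_b,e^1_b,e^2_b)=(k,0,q),\qquad(e^0_{b-1},e^1_{b-1},e^2_{b-1})=(\rho+k,\rho-q,0).
$$
Since $e^2_{b-1}=0$, Lemma \ref{lem:count} gives $u'_{b-1}=0$ and $u_{b-1}=e^0_{b-1}$. As $\mc K(1-b)$ is globally generated, it follows that $r_{b-1}=\rho$. Now \eqref{eqn:Delta_b} and \eqref{eqn:Delta} read
$$
\Delta_b=q-k,\qquad\Delta_{b-1}=k-q .
$$
We have $u_b+u'_b=\dim\Hom^*(\owe_G(b),\alpha)>0$ by assumption, and $u_bu'_b=0$ by (G3). Therefore $k-q=u_b-u'_b\ne0$, and one of $\Delta_b$, $\Delta_{b-1}$ is negative.

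\medskip\noindent
\emph{Case (iii): $c=b-1$.} All degrees of $\mc K$ and $\mc Q$ lie in $\{b-1,b\}$, so $e^1_{b-1}=e^1_b=0$. Write $\mc K=\bigoplus_p\mc K^p$ with $\mc K^p\subset H^p(\alpha)$. Let $j$ be the least index with $\mc K^j\ne0$, and let $a\in\{b-1,b\}$ be the largest degree of $\mc K^j$.

The sheaf $H^{j-1}(\alpha)\otimes\owe_G$ is a summand of $\mc Q$ of rank zero, so it vanishes. Hence $\Ext^2_S(\owe_G(a),H^{j-1}(\alpha))=0$, and by \eqref{eqn:ss} every map $\owe_G(a)\to H^j(\alpha)$ comes from a morphism $\owe_G(a)\to\alpha[j]$. Thus $u_a>0$. By (G3) we get $u'_a=0$, and so $\Delta_a=u_a-2r_a$.

Let $U^p\subset H^0(\mc K^p(-a))$ be the image of $\Hom(\owe_G(a),\alpha[p])$, and let $\mc I^p\subset\mc K^p(-a)$ be the subsheaf generated by $U^p$. Then $u_a=\sum_p\dim U^p$ and $r_a=\sum_p\rk\mc I^p$. The degrees of each $\mc I^p$ are at most $1$, so
$$
\dim U^p\le h^0(\mc I^p)\le2\rk\mc I^p .
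$$
For $p=j$ the second inequality is strict, because $\mc I^j$ is non-zero and its degrees are at most $0$. Hence $\Delta_a<0$.
\end{proof}

\subsection{The induction}

We now prove Proposition \ref{prop:key}. The surface $S'$ has finitely many $(-2)$-curves. Choose pairwise disjoint finite sets $\Sigma_t\subset S'$, indexed by an uncountable set, each of which meets all these curves. By Lemma \ref{lem:simple} (i), the support of any $\Phi(\owe_x)$ is contained in $Z$ or disjoint from $Z$. Define
$$
\alpha_t:=\bigoplus_{x\in\Sigma_t,\ \Supp\Phi(\owe_x)\subset Z}\Phi(\owe_x).
$$
These objects are special and mutually orthogonal, and each $H(\alpha_t)$ is an $\owe_Z$-module by Lemma \ref{lem:simple} (ii). Moreover,
\begin{equation}\label{eqn:fill}
\Hom^*(\owe_G(a),\alpha_t)\ne0\qquad\text{for all } G,\ a\text{ and }t .
\end{equation}
Indeed, $\beta:=\Phi^{-1}(\owe_G(a))$ is simple and special, and $\chi(\beta,\beta)=2$. By Lemma \ref{lem:simple} (i) on $S'$, its support contains a $(-2)$-curve, and hence a point $x\in\Sigma_t$. Then $\Hom^*(\owe_G(a),\Phi(\owe_x))\ne0$, and $\Phi(\owe_x)$ is a summand of $\alpha_t$.

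Replacing $\Phi$ by $\Psi\circ\Phi$ with $\Psi\in B$ preserves the hypothesis of the proposition, and it replaces $\alpha_t$ by $\Psi(\alpha_t)$. Let $l_0$ be the least integer such that, for some $\Psi\in B$, we have $l(\Psi(\alpha_t))=l_0$ for uncountably many $t$. We may assume that $\Psi=\mathrm{id}$. Passing to an uncountable subfamily, we may also assume that the numbers $l_G:=l_G(\alpha_t)$ are independent of $t$ and add up to $l_0$.

\paragraph{Step 1: $l_0=0$.}
Suppose not. Take $G$ with $l_G$ maximal, and let $Z_0$ be the connected component of $Z$ that contains $G$. Since $Z_0\cdot G=0$, we have
$$
c_1(H(\alpha_t))\cdot G=\sum_{G'\ne G}(l_{G'}-l_G)\,G'\cdot G\le0 .
$$
If this number were negative, Lemmas \ref{lem:general} and \ref{lem:descent} together with \eqref{eqn:fill} would give, for all but countably many $t$, an integer $a$ with $l(T_{\owe_G(a)}(\alpha_t))<l_0$. The same $a$ and the same length would occur for uncountably many $t$, against the choice of $l_0$.

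So $l_{G'}=l_G$ whenever $G'$ meets $G$. Repeating the argument, we see that $l_{G'}$ is maximal for every $G'\subset Z_0$. By Lemma \ref{lem:general}, some $\alpha_t$ is good along all components of $Z_0$. Take a summand $\gamma=\Phi(\owe_x)$ of it with $l_G(\gamma)>0$. Then $\gamma$ is supported on $Z_0$, and $H(\gamma)\otimes\owe_{G'}$ is locally free of rank $l_{G'}(\gamma)$ for every $G'\subset Z_0$. Comparing fibers at the points where two components meet, we find that these ranks are all equal. Hence $c_1(H(\gamma))=l_G(\gamma)Z_0$ has square zero. By Lemma \ref{lem:simple} (iii), the support of $\gamma$ is a point, which contradicts $l_G(\gamma)>0$.

\paragraph{Step 2: $\Phi$ sends points to points.}
Fix $t$. By Step 1, the summands of $\alpha_t$ have finite support, so they are of the form $\owe_y[i]$ by Lemma \ref{lem:simple} (iii). By \eqref{eqn:fill}, each $(-2)$-curve $G$ therefore contains a point $y$ with $\Phi(\owe_{x'})\cong\owe_y[i]$ for some $x'$ and $i$. For $x\ne x'$ we have $\Hom^*(\Phi(\owe_x),\owe_y)=0$, that is, $y\notin\Supp\Phi(\owe_x)$.

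Consequently, for no $x\in S'$ does $\Supp\Phi(\owe_x)$ contain a $(-2)$-curve. This support is then a point or an irreducible fiber, so $c_1(H(\Phi(\owe_x)))^2=0$. Lemma \ref{lem:simple} (iii) and Fact \ref{fact:points} complete the proof of Proposition \ref{prop:key}, and with it that of Theorem \ref{thm:main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fibers of types $\mathrm{III}$ and $\mathrm{IV}$}\label{sec:III}

\begin{prop}
Proposition \ref{prop:key} and Theorem \ref{thm:main} remain true if fibers of types $\mathrm{III}$ and $\mathrm{IV}$ are also allowed.
\end{prop}

\begin{proof}
Everywhere but in one place, we used only that each reducible fiber is a multiple of a reduced curve. The exception is the proof that $\mc Q$ is free at a singular point $y\in G$ of $Z$, in Lemma \ref{lem:general}. We redo it in the same notation. As before, we may assume that all the sheaves $H(\alpha_t)$ are torsion free at $y$.

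Choose formal coordinates $z,w$ at $y$ in which the branches of $Z$ are $w=g_i(z)$. Let $l_G=l_1\ge l_2\ge\cdots$ be the ranks of $\mc M$ along the branches, extended by zeros. The completion $M$ of $\mc M_y$ is a free $\C[[z]]$-module. Over $\C((z))$, the action of $w$ is diagonalizable, and the eigenvalue $g_i$ has multiplicity $l_i$. Define $\nu_1,\nu_2,\dots$ by
$$
\nu_1+\dots+\nu_j=\dim\Ker(w^j\colon M/zM\to M/zM).
$$
Semicontinuity for the operator $\prod_{i\le j}(w-g_i)$ gives $\nu_1+\dots+\nu_j\ge l_1+\dots+l_j$. Summation by parts then yields $\sum\nu_jl_j\ge\sum l_j^2$.

Only finitely many sequences $(\nu_j)$ are possible. So for all but finitely many $t$ there is an index $t'\ne t$ with the same sequence; let $M'$ be the corresponding module. The completed stalk of $\sExt^1_S(\mc M,\mc M')$ at $y$ is the cokernel of $\phi\mapsto w\phi-\phi w$ on $\Hom_{\C[[z]]}(M,M')$. This cokernel has rank $\sum l_j^2$, and modulo $z$ it has dimension $\sum\nu_j^2$, the dimension of the centralizer of $w$ on $M/zM$. It is torsion free, because $H^0(\sExt^1_S(\mc M,\mc M'))=0$ by \eqref{eqn:ext1}. Hence $\sum\nu_j^2=\sum l_j^2$, and so $\sum(\nu_j-l_j)^2\le0$. The fiber of $\mc Q$ at $y$ thus has dimension $\nu_1=l_G$, which means that $\mc Q$ is free at $y$.
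\end{proof}

\end{document}
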